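\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\EF}{\mathfrak{E}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\begin{document}

\title[Exponential functionals and hitting times]{A characterization of exponential functionals of L\'evy processes and the limit laws of hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponential functionals of L\'evy processes are exactly the limits in law of rescaled absorption times of Markov processes. Moreover, convergence of the absorption time alone forces the whole rescaled path to converge to a positive self-similar Markov process. No condition is placed on the transition probabilities, and the norming need not vary regularly. The proof rests on a characterization of exponential functionals by lack of memory up to a random scale. We also determine the domains of attraction, and all limit laws of upward passage times of skip-free chains.
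\end{abstract}

\maketitle

\section{Introduction}

Let $\xi=(\xi_t,t\geq0)$ be a real-valued L\'evy process with law $\P$. It may be killed at an independent rate $\kappa\geq0$, and is then sent to $+\infty$. We call $\xi$ \emph{admissible} if $\kappa>0$ or if $\xi$ drifts to $+\infty$. By Theorem 1 of Bertoin and Yor \cite{BY05}, the exponential functional
\[
I=\int_0^\infty e^{-\xi_s}\,ds
\]
is almost surely finite when $\xi$ is admissible, and then $\liminf_{t\to\infty}\xi_t/t>0$. Otherwise $I$ is almost surely infinite. For admissible $\xi$ and $x>0$, the time change of Lamperti \cite{Lam72},
\[
X_t=x\exp(-\xi_{\tau(t/x)}),\qquad \tau(t)=\inf\Big\{s\geq 0:\int_0^se^{-\xi_u}du>t\Big\},
\]
defines a positive self-similar Markov process (pssMp) of index one, whose law we denote by $\Q_x$. It is absorbed at $0$ at time $\zeta^X=xI$. Its Markov property at time $t$ gives
\begin{equation}\label{eq:res}
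(xI-t)^+\eqd X_t\,I',
\end{equation}
where $I'$ is a copy of $I$ independent of $X$.

Chazal, Kyprianou and Patie \cite{CKP} used a transformation of Laplace exponents to study three families attached to L\'evy processes: exponential functionals, scale functions $W_\psi$, and the eigenfunctions $\I_\psi$ of spectrally negative pssMps. We ask what singles out these families. The answer is that they are universal: in limit theorems for hitting times of Markov processes, essentially nothing else can occur.

In its simplest form the main result reads as follows. Let $Z$ be any Markov chain on $\N=\{0,1,\dots\}$ which is absorbed at $0$ at a finite time $\zeta$, and let $a(n)\to\infty$ be any positive sequence. Suppose that, for the chain started at $n$, the variable $\zeta/a(n)$ converges in law as $n\to\infty$ to a limit which is not identically zero. Then the limit is the exponential functional of a L\'evy process, and $a(Z_{\lfloor ta(n)\rfloor})/a(n)$ converges to the associated pssMp in the Skorokhod topology. Every exponential functional arises in this way. Thus exponential functionals are to absorption times what stable laws are to sums, and what Mittag-Leffler laws are to occupation times in the theorem of Darling and Kac \cite{DK}.

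Section 2 characterizes the laws of exponential functionals without reference to a L\'evy process, and discusses earlier work. The main result is proved in Section 3, for Markov processes on a general state space. Section 4 gives a necessary and sufficient condition for convergence in terms of the Green measure. The last section treats upward passage times of chains which are skip-free upwards, where $W_\psi$ and $\I_\psi$ turn out to be the limits.

\section{The class $\EF$}

Write $\EF$ for the set of laws of $I$ as $\xi$ ranges over all admissible L\'evy processes. The following property will be seen to describe it.

\begin{definition}
A random variable $V$ with values in $(0,\infty)$ is \emph{memoryless up to scale at lag $t>0$} if there is a random variable $Y\geq0$, independent of $V$, such that
\begin{equation}\label{eq:mem}
(V-t)^+\eqd Y\,V .
\end{equation}
\end{definition}

When $Y$ takes only the values $0$ and $1$, this is the usual lack of memory. It may also be compared with self-decomposability, where a deterministic dilation is compensated by a random shift. Here a deterministic shift is matched by a random dilation. By \eqref{eq:res}, exponential functionals have the property at every lag.

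We first record that an exponential functional can be cancelled from an identity in law. This also follows from the formula of Patie and Savov \cite{PS18} for its Mellin transform, but a direct proof is short.

\begin{prop}\label{prop:cancel}
Let $\xi$ be admissible and let $Y,Y'$ be $[0,\infty]$-valued and independent of $I$. If $YI\eqd Y'I$, then $Y\eqd Y'$.
\end{prop}

\begin{proof}
The masses at $0$ and $\infty$ agree. By Fourier inversion on the logarithmic scale, it remains to show that $\E[I^{iu}]\neq0$ for every $u\in\R$.

The time $\sigma$ at which $\xi$ first exceeds $1$ satisfies $\P(\sigma\leq s)=O(s)$. Since $I\geq\sigma/e$, we get $\P(I\leq s)=O(s)$, and so $\E[I^{-1/2}]<\infty$. Suppose that $\E[I^{iu}]=0$, and agree that $0^{iu}=0$. By \eqref{eq:res}, $\E[((I-t)^+)^{iu}]=0$ for all $t>0$. For $v>0$ and $-1<\mathrm{Re}\,z<0$, analytic continuation of the Beta integral gives
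\[
\int_0^\infty t^{z-1}\Big(((v-t)^+)^{iu}-v^{iu}\Big)dt=v^{z+iu}\,\frac{\Gamma(z)\Gamma(1+iu)}{\Gamma(z+1+iu)},
\]
and the integral of the modulus is a constant times $v^{\mathrm{Re}\,z}$. Take $z=-\frac12-iu$ and $v=I$. The left-hand side has mean zero by Fubini's theorem, whereas the mean of the right-hand side is a non-zero multiple of $\E[I^{-1/2}]$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:char}
Let $V$ have law $\mu$ on $(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item $\mu\in\EF$.
\item $V$ is memoryless up to scale at every lag.
\item $V$ is memoryless up to scale along some sequence of lags $t_n\downarrow0$.
\end{enumerate}
In this case $\mu$ determines the law of $\xi$, and the factor $Y$ at lag $t$ has the law of $X_t$ under $\Q_1$.
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from \eqref{eq:res}. Under (1), Proposition \ref{prop:cancel} identifies $Y$. Hence $\mu$ determines the semigroup of $X$, and so the law of $\xi$.

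Assume (3). Let $Y_n$ be a factor at lag $t_n$ and put $\eta_n=-\log Y_n\in(-\infty,\infty]$. The function
\[
h(y)=\E[\exp(-e^{-y}V)]
\]
increases strictly from $h(-\infty)=0$ to $h(\infty)=1$. It is a mixture of translates of $\exp(-e^{-y})$, so its derivatives of all orders are bounded and vanish at $\pm\infty$. By \eqref{eq:mem} and dominated convergence, for every $y\in\R$,
\begin{equation}\label{eq:diff}
\frac{\E[h(y+\eta_n)]-h(y)}{t_n}
=\E\bigg[\frac{e^{-e^{-y}(V-t_n)^+}-e^{-e^{-y}V}}{t_n}\bigg]\longrightarrow e^{-y}h(y).
\end{equation}

Fix a continuous compactly supported function $\chi$ with $\chi(x)=x$ on $[-1,1]$, and set
\[
b_n=\E[\chi(\eta_n)],\qquad m_n(dx)=(1\wedge x^2)\,\P(\eta_n\in dx),\qquad d_n=t_n+|b_n|+\|m_n\|,
\]
where $\|\cdot\|$ is the total mass. Along a subsequence, $(t_n,b_n,m_n)/d_n$ converges to a triple $(c,b,m)$, the measures converging weakly on the compact space $[-\infty,\infty]$. In particular $c+|b|+\|m\|=1$. The function
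\[
H_y(x)=\frac{h(y+x)-h(y)-h'(y)\chi(x)}{1\wedge x^2},\qquad H_y(0)=\tfrac12h''(y),
\]
is continuous on $[-\infty,\infty]$, and $\E[h(y+\eta_n)]-h(y)=b_nh'(y)+\int H_y\,dm_n$. Dividing by $d_n$ and using \eqref{eq:diff}, we obtain
\begin{equation}\label{eq:gen}
bh'(y)+\int H_y\,dm=c\,e^{-y}h(y),\qquad y\in\R .
\end{equation}
As $y\to\infty$, $H_y$ converges boundedly to $-\mathbf 1_{\{-\infty\}}$. Hence $m(\{-\infty\})=0$.

The left-hand side of \eqref{eq:gen} is therefore the generator, applied to $h$, of a L\'evy process $\xi$ which is sent to $+\infty$ at rate $m(\{\infty\})$. By It\^o's formula,
\begin{equation}\label{eq:mart}
h(y+\xi_s)\exp\Big(-c\,e^{-y}\int_0^se^{-\xi_u}du\Big),\qquad s\geq0,
\end{equation}
is a bounded martingale.

Suppose that $c=0$. Then $(b,m)\neq0$, so $\xi$ is not identically zero. The martingale $h(\xi_s)$ converges, so $\xi$ does not oscillate. Thus either $\xi_s\to\infty$ almost surely or $\xi_s\to-\infty$ almost surely. This gives $h(0)\in\{0,1\}$, which is false.

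So $c>0$, and after a linear time change of $\xi$ we may take $c=1$. Letting $s\to\infty$ in \eqref{eq:mart} gives $0<h(y)\leq\E[\exp(-e^{-y}I)]$. Hence $\P(I<\infty)>0$ and $\xi$ is admissible. But then $h(y+\xi_s)\to1$, and so $h(y)=\E[\exp(-e^{-y}I)]$ for every $y$. That is, $V\eqd I$.
\end{proof}

\begin{remark}\label{rem:excl}\rm
The class $\EF$ is large, but it excludes familiar laws. If $\P(Y>1)>0$ at some lag, then \eqref{eq:mem} forces $\E[V^s]=\infty$ for large $s$. If $Y\leq1$ at every lag, then $\P(V>t+s)\leq\P(V>t)\P(V>s)$, so $V$ has an exponential moment. Hence $\EF$ contains no lognormal law and no law with a stretched exponential tail. The second case is that of subordinators. By \cite[Theorem 4.1]{CKP}, this subclass is stable under biasing by $x^\beta$, $\beta\geq0$, which acts on Laplace exponents as the transformation $\mathcal T_\beta$ of that paper.
\end{remark}

Before applying Theorem \ref{thm:char}, we describe the closest earlier work.

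\bigskip

\noindent{\bf Laws of exponential functionals:} The theory is surveyed in \cite{BY05,MS}. For a given $\xi$, equations of the type \eqref{eq:gen} go back to Carmona, Petit and Yor \cite{CPY}. Behme, Lindner and Maejima \cite{BL,BLM} used such equations to study the injectivity and range of the maps sending a L\'evy process to an exponential integral. In particular, the uniqueness in Theorem \ref{thm:char} is essentially known. The new point is that \eqref{eq:mem} produces a L\'evy process. Haas and Rivero \cite{HR} used \eqref{eq:res} to pass from residual lifetimes to Yaglom limits of a given pssMp, and we borrow this idea in Section 3. V\'echambre \cite{Vec} obtained exponential functionals as lifetimes of Markov processes whose whole law has an invariance property. The description of phase-type laws through residual lifetimes by O'Cinneide \cite{OC} is similar in spirit to Theorem \ref{thm:char}.

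\bigskip

\noindent{\bf Scaling limits of Markov chains:} Exponential functionals appear as limits for many discrete models, such as the regenerative compositions of Gnedin, Pitman and Yor \cite{GPY}. General theorems are due to Haas and Miermont \cite{HM} for non-increasing chains, and to Bertoin and Kortchemski \cite{BK} for chains on the integers. They give sufficient conditions: the norming varies regularly, the rescaled one-step transition laws converge to a L\'evy triplet, and, in \cite{BK}, the upward jumps satisfy a moment bound. Convergence of the path is proved first, and that of the absorption time requires a further argument. Lamperti \cite{Lam62} showed that scaling limits of processes are self-similar, but he assumes that the process converges. We argue in the opposite direction, from one random variable to the process.

\bigskip

\noindent{\bf Upward passage times:} Patie \cite{Pat09} expressed the Laplace transforms of the upward passage times of spectrally negative pssMps through $\I_\psi$. Miclo, Patie and Sarkar \cite{MPS} constructed skip-free chains which converge to such processes. For generalized diffusions, which include birth and death chains, Tomisaki and Yamazato \cite{TY} obtained limit laws given by Bessel functions.

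\section{Limit laws for absorption times of Markov processes}

Let $(Z_t,t\geq0)$ be a strong Markov process, relative to a right-continuous filtration $(\mathcal F_t)$, on a measurable space $E$. It has laws $\P_z$, a cemetery $\partial$ and an almost surely finite lifetime $\zeta$. The hitting time of a set is brought to this form by killing.

A \emph{gauge} is an unbounded measurable function $a:E\to(0,\infty)$, extended by $a(\partial)=0$, such that $a(Z)$ has c\`adl\`ag paths and
\begin{equation}\label{eq:gauge}
\text{for each }K,\text{ the laws of }\zeta\text{ under }\P_z,\ a(z)\leq K,\text{ are tight.}
\end{equation}
For a non-explosive chain on $\N$ absorbed at $0$, every positive sequence tending to infinity is a gauge. Discrete time is covered by passing to the process $(Z_{\lfloor u+t\rfloor},u+t-\lfloor u+t\rfloor)$ on $E\times[0,1)$, with a gauge depending on the first coordinate only. Throughout, we write
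\[
X^N_t=a(Z_{Nt})/N,\qquad t\geq0,
\]
and $N$ tends to infinity along an arbitrary sequence of reals.

\begin{thm}\label{thm:main}
Let $a$ be a gauge. Suppose that, for some probability measure $\mu\neq\delta_0$ on $[0,\infty)$,
\begin{equation}\label{eq:H}
\P_z\big(\zeta/a(z)\in\cdot\,\big)\longrightarrow\mu\quad\text{weakly as }a(z)\to\infty .
\end{equation}
\begin{enumerate}
\item Then $\mu\in\EF$.
\item Let $X$ be the pssMp associated with $\mu$. If $a(z_N)/N\to x\in(0,\infty)$, then $(X^N,\zeta/N)$ under $\P_{z_N}$ converges in law to $(X,\zeta^X)$ under $\Q_x$, the paths carrying the Skorokhod $J_1$ topology.
\end{enumerate}
Conversely, for every $\mu\in\EF$ there is a discrete-time Markov chain on $\N$, absorbed at $0$, which satisfies \eqref{eq:H} with $a(n)=n$.
\end{thm}

The passage from marginals to paths is standard. We state it separately because Section 5 needs it too. It uses only that $Z$ is strong Markov and that $a(Z)$ is non-negative and c\`adl\`ag.

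\begin{prop}\label{prop:func}
Let $(P_t)$ be the semigroup of a c\`adl\`ag Markov process on $[0,\infty]$, and assume that it preserves $C[0,\infty]$. Suppose that the law of $X^N_{t_N}$ under $\P_{z_N}$ converges to $P_t(x,\cdot)$ whenever $a(z_N)/N\to x\in[0,\infty]$ and $t_N\to t\in[0,\infty)$. Then, for such $z_N$, the process $X^N$ converges in the $J_1$ topology to the process with semigroup $(P_t)$ started at $x$.
\end{prop}

\begin{proof}
By compactness, $\sup_z|\E_z[f(X^N_t)]-P_tf(a(z)/N)|\to0$ for $f\in C[0,\infty]$. The Markov property and induction give convergence of the finite-dimensional laws. Let $d$ be a metric for $[0,\infty]$. The case $t=0$ gives $\sup_z\E_z[d(X^N_0,X^N_{t_N})]\to0$ whenever $t_N\to0$. By the strong Markov property this implies Aldous's criterion, and we conclude by \cite[Theorems 16.10 and 16.11]{Kal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
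\emph{No atom at zero.} Put $p=\mu((0,\infty))>0$ and $N=a(z)$. There is $\delta>0$ such that $\P_y(\zeta>\delta a(y))\geq\delta$ whenever $a(y)$ is large. Hence, for large $N$, any $K\geq1$ and any finite stopping time $\sigma$,
\begin{equation}\label{eq:up}
\delta\,\P_z\big(a(Z_\sigma)\geq KN\big)\leq\P_z(\zeta>\delta KN).
\end{equation}
For fixed $t,K>0$, \eqref{eq:gauge} and \eqref{eq:H} give
\[
\limsup_{N\to\infty}\sup_{a(y)\leq KN}\P_y(\zeta>tN)\leq\mu([t/K,\infty))\leq p .
\]
The Markov property at time $tN$ now yields
\[
\P_z(\zeta>2tN)\leq(p+o(1))\,\P_z(\zeta>tN)+\delta^{-1}\P_z(\zeta>\delta KN).
\]
Letting $N\to\infty$ and then $K\to\infty$, we get $\mu((2t,\infty))\leq p^2$. As $t\to0$ this gives $p\leq p^2$, so $p=1$.

\emph{The limit law.} Let $V$ have law $\mu$ and put $\ell(q)=\E[e^{-qV}]$. This function is continuous on $[0,\infty]$, with $\ell(\infty)=0$. We claim that
\begin{equation}\label{eq:unif}
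\sup_{y\in E\cup\{\partial\}}\big|\E_y[e^{-\lambda\zeta}]-\ell(\lambda a(y))\big|\longrightarrow0\qquad\text{as }\lambda\downarrow0 .
\end{equation}
Indeed, as $a(y)\to\infty$ the monotone functions $q\mapsto\E_y[e^{-q\zeta/a(y)}]$ converge to $\ell$, necessarily uniformly. On $\{a\leq K\}$, both terms tend to $1$ uniformly by \eqref{eq:gauge}.

Let $a(z_N)/N\to x\in[0,\infty]$ and $t_N\to t$. By \eqref{eq:unif}, $\zeta/N$ converges in law to $xV$ in $[0,\infty]$. The Markov property and \eqref{eq:unif} also give, for $q>0$,
\[
\E_{z_N}\big[e^{-q(\zeta/N-t_N)^+}\big]=\E_{z_N}\big[\ell(qX^N_{t_N})\big]+o(1).
\]
So every subsequential limit in law $Y$ of $X^N_{t_N}$ in $[0,\infty]$, taken independent of $V$, satisfies
\begin{equation}\label{eq:key}
(xV-t)^+\eqd Y\,V .
\end{equation}
Since $a$ is unbounded, we can arrange that $x=1$. Then $Y$ is finite, and $V$ is memoryless up to scale at lag $t$. As $t>0$ is arbitrary, Theorem \ref{thm:char} proves (1).

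\emph{The path.} Let $(P_t)$ be the semigroup of $X$, with $0$ and $\infty$ absorbing. By \eqref{eq:res} and Proposition \ref{prop:cancel}, $P_t(x,\cdot)$ is the only possible law of $Y$ in \eqref{eq:key}. So the law of $X^N_{t_N}$ converges to $P_t(x,\cdot)$. Since \eqref{eq:key} passes to weak limits, the same uniqueness shows that $P_t(x,\cdot)$ is continuous in $x\in[0,\infty]$. Proposition \ref{prop:func} gives the convergence of $X^N$.

Let $(X,V')$ be a subsequential limit of $(X^N,\zeta/N)$. Since $X^N$ vanishes after time $\zeta/N$, we have $\zeta^X\leq V'$. Both variables have the law of $xV$, so they are equal. This proves (2).

\emph{The converse.} Let $\xi$ be admissible. From $n\geq1$, let the chain wait a geometric time of mean $n^{1/2}$ and then move to an independent copy of $\lfloor n\exp(-\xi_{n^{-1/2}})\rfloor$. Its successive positions can be built from one path of $\xi$. Put $n_0=n$, $s_0=0$ and, as long as $n_k\geq1$,
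\[
s_{k+1}=s_k+n_k^{-1/2},\qquad n_{k+1}=\big\lfloor n_k\exp(\xi_{s_k}-\xi_{s_{k+1}})\big\rfloor .
\]
With $M=\sup_se^{-\xi_s}<\infty$, we have $n_k\leq ne^{-\xi_{s_k}}\leq nM$ and $(nM)^{-1/2}\leq s_{k+1}-s_k\leq1$. In particular $0$ is reached. Let $g_n=n_k/n$ on $[s_k,s_{k+1})$, and $g_n=0$ once $0$ is reached. Given $\xi$, the absorption time has mean $\sum_kn_k^{1/2}=n\int g_n$ and variance at most $\sum_kn_k\leq(nM)^{1/2}n\int g_n$. By Chebyshev's inequality it suffices to prove that $\int g_n\to I$ almost surely.

Fix a path and a bounded time interval. Before the killing time, $\xi$ is bounded on this interval, and there are $O(n^{1/2})$ roundings. Hence $n_k=ne^{-\xi_{s_k}}+O(n^{1/2})$ there, uniformly in $k$. So the mesh tends to zero and $g_n(s)\to e^{-\xi_s}$ for almost every $s$. Finally $g_n(s)\leq\sup_{u\geq(s-1)^+}e^{-\xi_u}$, which is integrable because $\liminf\xi_u/u>0$. Dominated convergence completes the proof.
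\end{proof}

\begin{remark}\rm
It matters that \eqref{eq:H} concerns all distant starting points. Along a subsequence any law can occur, since a chain may make one arbitrary jump and then count down.

There is also an exact version. If $\zeta$ under $\P_z$ has the law of $a(z)V$ for every $z$, with $V>0$, then $(a(z)V-t)^+\eqd a(Z_t)V$. By Theorem \ref{thm:char} and Proposition \ref{prop:cancel}, $a(Z)$ is then itself a pssMp.
\end{remark}

When the limit in \eqref{eq:H} is a constant, one looks at the fluctuations. The same reasoning then leads to self-decomposable laws, and again one random variable controls the process.

\begin{thm}
Let $a$ be a gauge, and let $c$ vary regularly at infinity with index $H>0$ and $c(x)=o(x)$. Suppose that $(\zeta-a(z))/c(a(z))$ under $\P_z$ converges in law as $a(z)\to\infty$, and let $\varphi$ be the characteristic function of the limit. Then the limit is self-decomposable. Moreover, with $N=a(z)$, the process
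\[
D^N_t=\frac{a(Z_{Nt})-(1-t)N}{c(N)},\qquad0\leq t<1,
\]
converges in finite-dimensional laws to a process $D$ with independent increments and $\E[e^{iuD_t}]=\varphi(u)/\varphi((1-t)^Hu)$.
\end{thm}

\begin{proof}
Condition \eqref{eq:H} holds with $\mu=\delta_1$, which corresponds to $\xi_s=s$. By Theorem \ref{thm:main}, $X^N_t\to1-t$ in probability, and so $c(a(Z_{Nt}))/c(N)\to(1-t)^H$. Put $W=(\zeta-N)/c(N)$. On $\{\zeta>Nt\}$, the difference $W-D^N_t$ is the remaining lifetime minus $a(Z_{Nt})$, divided by $c(N)$. Hence $D^N_t$ is tight and
\[
\E_z[e^{iuW}\mid\mathcal F_{Nt}]=e^{iuD^N_t}\varphi((1-t)^Hu)+o(1)\quad\text{in }L^1 .
\]
Taking expectations shows that $\varphi(u)$ is $\varphi((1-t)^Hu)$ times a characteristic function. So the limit is self-decomposable. It is therefore infinitely divisible and $\varphi$ has no zeros; see \cite[Sections 7 and 15]{Sato}. Conditioning the last display on $\mathcal F_{Ns}$, for $s<t$, shows that $\E_z[e^{iu(D^N_t-D^N_s)}\mid\mathcal F_{Ns}]$ converges in $L^1$ to the constant $\varphi((1-s)^Hu)/\varphi((1-t)^Hu)$. This gives the second assertion.
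\end{proof}

\begin{exa}[First passage of random walks]\rm
Let $S$ be a real random walk whose first passage times $\tau_x$ above $x\geq0$ are finite. Suppose that $\tau_x/a(x)$ converges in law to $\mu\neq\delta_0$, where $a$ varies regularly with index $\alpha>0$. We may take $a$ positive, continuous and increasing. It is then a gauge for $x-S$ killed below $0$.

Start this chain at $Kx$ and put $N=a(x)$. Outside an event of probability at most $\mu([0,K^{-\alpha}])+o(1)$, its position at time $N$ is $Kx-S_{\lfloor N\rfloor}$. By Theorem \ref{thm:main}, that position divided by $x$ converges in law, the cemetery being counted as $0$. Letting $K\to\infty$, we see that the laws of $S_{\lfloor a(x)\rfloor}/x$ are Cauchy in the Prokhorov metric. So the walk is attracted, without centring, to a strictly stable law. Compare the converse theorem for ladder variables of Doney and Greenwood \cite{DG}.
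\end{exa}

\section{Green measures and domains of attraction}

We next determine when \eqref{eq:H} holds. Apart from tightness, the condition involves first moments only. Define the rescaled Green measure on $(0,\infty)$ by
\[
\rho_z(B)=\frac1{a(z)}\,\E_z\bigg[\int_0^\zeta\mathbf 1_{\{a(Z_t)/a(z)\in B\}}dt\bigg],
\]
and put $\omega(K)=\limsup_{a(z)\to\infty}\P_z(\zeta>Ka(z))$.

\begin{thm}\label{thm:green}
Let $a$ be a gauge. Then \eqref{eq:H} holds for some $\mu\neq\delta_0$ if and only if
\begin{enumerate}[{\rm(i)}]
\item $\omega(K)\to0$ as $K\to\infty$, and
\item as $a(z)\to\infty$, $\rho_z$ converges vaguely on $(0,\infty)$ to a non-zero Radon measure $\rho$.
\end{enumerate}
In this case, with $\xi$ the L\'evy process associated with $\mu$,
\begin{equation}\label{eq:pot}
\int f\,d\rho=\E\bigg[\int_0^\infty e^{-\xi_s}f(e^{-\xi_s})\,ds\bigg],\qquad f\geq 0.
\end{equation}
\end{thm}

Nothing is assumed about the form of $\rho$. If $\E_z[\zeta]\leq Ca(z)$, for instance if the gauge is the mean lifetime, then \eqref{eq:gauge} and (i) hold by Markov's inequality, and (ii) is the only condition.

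\begin{proof}
Let $0\leq f\leq1$ be continuous with compact support in $(0,\infty)$. Put $N=a(z)$ and $A=\int_0^\infty f(X^N_t)dt$. Then $A\leq\zeta/N$ and $\E_z[A]=\int f\,d\rho_z$.

Assume \eqref{eq:H}. Then (i) is clear. By Theorem \ref{thm:main}, $A$ converges in law to $\int f(X_t)dt$ under $\Q_1$, whose mean is the right-hand side of \eqref{eq:pot}. Apply the strong Markov property at the first time at which $f(X^N)>0$. For $C$ and $N$ large it gives
\[
\sup_y\P_y(A>C)\leq\sup_{a(y)/N\in\operatorname{supp}f}\P_y(\zeta>CN)\leq\tfrac12 .
\]
Iterating, $\P_z(A>kC)\leq2^{-k}$. So the means converge, which proves (ii) and \eqref{eq:pot}.

Now assume (i) and (ii). As in \cite{DK}, we use Kac's moment formula. The functions $u_k(y)=\E_y[A^k]/k!$ satisfy $u_0=1$ and
\[
u_{k+1}(y)=\frac1N\,\E_y\bigg[\int_0^\zeta f(a(Z_t)/N)\,u_k(Z_t)\,dt\bigg].
\]
Define continuous functions on $(0,\infty)$ by $v_0=1$ and $v_{k+1}(x)=x\int f(xr)v_k(xr)\rho(dr)$. Let $J\subset(0,\infty)$ be a compact interval containing $1$ and the support of $f$. For $x\in J$, the functions $r\mapsto xf(xr)v_k(xr)$ are uniformly bounded, equicontinuous and have a common compact support. So the convergence in (ii) is uniform over them. By induction, $u_k(y)-v_k(a(y)/N)\to0$ uniformly over $a(y)/N\in J$. Also $v_k\leq(\sup_Jv_1)^k$ on $J$, so the limiting moments determine a law. Hence $A$ converges in law under $\P_z$, to a limit with mean $\int f\,d\rho$.

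Choose first $f$ with $\int f\,d\rho>0$. Since $A\leq\zeta/N$, there is $\delta>0$ such that $\P_y(\zeta>\delta a(y))\geq\delta$ for large $a(y)$. So \eqref{eq:up} is available. Next choose $f=1$ on $[1/K,K]$, and let $\sigma\leq\zeta$ be the exit time of $a(Z)/N$ from this interval. Then $0\leq\zeta/N-A\leq(\zeta-\sigma)/N$, and either $a(Z_\sigma)\geq KN$ or $a(Z_\sigma)\leq N/K$. Therefore
\[
\P_z(\zeta/N-A>\varepsilon)\leq\delta^{-1}\P_z(\zeta>\delta KN)+\sup_{a(y)\leq N/K}\P_y(\zeta>\varepsilon N).
\]
By \eqref{eq:gauge}, the upper limit of the right-hand side is at most $\delta^{-1}\omega(\delta K)+\omega(\varepsilon K)$. This tends to $0$ as $K\to\infty$. So the laws of $\zeta/N$ are Cauchy in the Prokhorov metric, and they converge. The limit is not $\delta_0$, by the choice of $\delta$.
\end{proof}

\begin{exa}[Irregular holding times]\rm
Let $0<\alpha<1$, and let $(w_j)$ be any bounded positive sequence with Ces\`aro mean $1$. Consider the chain which waits at $j\geq1$ for an exponential time of mean $w_j$, and then moves down by an amount with generating function $1-(1-s)^\alpha$. It dies on leaving the positive integers. Its Green function is $u_{n-j}w_j$, where $\sum u_ks^k=(1-s)^{-\alpha}$, so that $u_k\sim k^{\alpha-1}/\Gamma(\alpha)$. With $a(n)=n^\alpha$ we get $\E_n[\zeta]=O(n^\alpha)$ and
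\[
\int f\,d\rho_n\longrightarrow\frac1{\Gamma(\alpha)}\int_0^1(1-x)^{\alpha-1}f(x^\alpha)\,dx .
\]
So the lifetime and the path both converge, although the rescaled jump rates need not. The limit of $\zeta/n^\alpha$ is the Mittag-Leffler law with moments $k!/\Gamma(1+\alpha k)$.
\end{exa}

\section{Scale functions and passage times of skip-free chains}

We now fix the starting point and send the target to infinity. Let $\psi$ be the Laplace exponent of a possibly killed L\'evy process without positive jumps, and suppose that $\psi(1)>0$. As in \cite{CKP}, its scale function $W_\psi$ and the entire function $\I_\psi$ are given by
\[
\int_0^\infty e^{-ux}W_\psi(x)\,dx=\frac1{\psi(u)},\quad u\geq1,\qquad
\I_\psi(q)=\sum_{k=0}^\infty\frac{q^k}{\psi(1)\cdots\psi(k)} .
\]
Let $(P^\psi_t)$ be the semigroup on $[0,\infty)$ of the associated spectrally negative pssMp of index one. If that process hits $0$, we take the recurrent extension which leaves $0$ continuously. Its moments are
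\begin{equation}\label{eq:mom}
\int y^kP^\psi_t(x,dy)=\sum_{i=0}^k\frac{t^i}{i!}\,\psi(k)\psi(k-1)\cdots\psi(k-i+1)\,x^{k-i};
\end{equation}
see Bertoin and Yor \cite{BY02} and Barczy and D\"oring \cite{BD}. By scaling, \eqref{eq:mom} is equivalent to the identity $P^\psi_t\I_\psi=e^t\I_\psi$ of \cite[Section 5]{CKP}. Since $\psi(k)=O(k^2)$, these moments are at most $(Ck)^k$, so they determine the law.

Let $Z$ be a continuous-time chain on $\N$ with conservative generator $Q$, where $Q(n,n+1)>0$ and $Q(n,j)=0$ for $j>n+1$. Let $T_n$ be the hitting time of $n$ and put $a(n)=a_n=\E_0[T_n]$. We assume only that $a_n\to\infty$. Define probability measures on $[0,1]$ by
\[
\rho_n(B)=\frac1{a_n}\,\E_0\bigg[\int_0^{T_n}\mathbf 1_{\{a(Z_t)/a_n\in B\}}dt\bigg].
\]

\begin{thm}\label{thm:up}
There are constants $b_n>0$ such that $T_n/b_n$ converges in law under $\P_0$ to a finite limit, not identically zero, if and only if $\rho_n$ has a weak limit $\rho$. One can then take $b_n=a_n$, and one of the following holds.
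\begin{enumerate}
\item The limit is exponential, and $\rho=\delta_0$.
\item The limit has Laplace transform $1/\I_\psi$, where $\psi$ is the Laplace exponent of a possibly killed L\'evy process without positive jumps, and $\psi(1)=1$. In this case $a_{n+1}/a_n\to1$ and
\[
\rho(dx)=W_\psi(-\log x)\,dx .
\]
Moreover, if $a(j_N)/N\to x\in[0,\infty)$, then $X^N$ under $\P_{j_N}$ converges in the $J_1$ topology to the process with semigroup $(P^\psi_t)$ started at $x$.
\item The limit has Laplace transform $1/\I_\psi$, where $\psi$ is the exponent of a skip-free walk on a lattice. That is, for some $r>1$ and some summable weights $\lambda_y\geq0$,
\[
\psi(u)=\sum_{y\in\{0\}\cup\{r^k:\,k\in\mathbb Z,\,k\leq1\}}\lambda_y\,(y^u-1),\quad u>0,\qquad\psi(1)=1 .
\]
\end{enumerate}
Every law in this list occurs.
\end{thm}

\begin{proof}
\emph{The criterion.} From $0$, the chain visits every $j<n$ before $n$. Hence $\P_0(T_n>s+t)\leq\P_0(T_n>s)\P_0(T_n>t)$. If $T_n/b_n$ is tight, it is therefore uniformly integrable. If it has a non-zero limit, then $a_n/b_n$ converges in $(0,\infty)$. So we may take $b_n=a_n$.

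Define $h_0=1$, and $h_{k+1}$ by $Qh_{k+1}=h_k$ and $h_{k+1}(0)=0$. These equations can be solved recursively. Dynkin's formula gives
\begin{equation}\label{eq:dyn}
h_{k+1}(n)-h_{k+1}(j)=\E_j\bigg[\int_0^{T_n}h_k(Z_t)\,dt\bigg],\qquad j\leq n .
\end{equation}
Thus $h_1=a$. In particular $a_n\P_j(T_n\leq t)\leq a_j+t$, so the chain does not explode. By induction each $h_k$ is non-negative and non-decreasing, and $h_{k+1}(n+1)-h_{k+1}(n)\leq h_k(n)(a_{n+1}-a_n)$. It follows that $h_k(n)\leq a_n^k/k!$. The function $f=\sum_kq^kh_k$ solves $Qf=qf$ with $f(0)=1$, so $\E_0[e^{-qT_n}]=1/f(n)$. Consequently $T_n/a_n$ converges in law if and only if
\[
c_k=\lim_{n\to\infty}h_k(n)/a_n^k
\]
exists for every $k$. The limit then has Laplace transform $1/\sum_kc_kq^k$, where $c_0=c_1=1$ and $c_k\leq1/k!$.

If $c_k$ exists, then \eqref{eq:dyn} gives
\begin{equation}\label{eq:rec}
h_{k+1}(n)/a_n^{k+1}=c_k\int x^k\rho_n(dx)+o(1).
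\end{equation}
So if $\rho_n$ converges, all the $c_k$ exist. Conversely, suppose that they exist. If $c_2=0$, then $\rho_n\to\delta_0$ and $c_k=0$ for $k\geq2$, which is case (1). If $c_2>0$, Jensen's inequality in \eqref{eq:rec} gives $c_{k+1}\geq c_kc_2^k>0$. Then all moments of $\rho_n$ converge, so $\rho_n\to\rho$, where
\begin{equation}\label{eq:rho}
\int x^k\rho(dx)=1/\psi_{k+1},\qquad\psi_k:=c_{k-1}/c_k .
\end{equation}
We assume $c_2>0$ in the next three steps.

\emph{Moments of the chain.} Fix $t$. The non-negative process $\sum_{i=0}^kh_{k-i}(Z_s)(t-s)^i/i!$, $s\leq t$, is a martingale when stopped at $T_n$. Using this with $k+1$ in place of $k$ gives $\P_j(T_n\leq t)=O(1/h_{k+1}(n))=O(a_n^{-k-1})$. At time $T_n\leq t$ the process of order $k$ is $O(a_n^k)$, so the stopping can be removed:
\[
\E_j[h_k(Z_t)]=\sum_{i=0}^k\frac{t^i}{i!}\,h_{k-i}(j).
\]
For each $k$ and $\varepsilon>0$ we have $|h_k-c_ka^k|\leq\varepsilon a^k+C$ for some $C$. Hence, if $a(j_N)/N\to x<\infty$ and $t_N\to t$,
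\begin{equation}\label{eq:limmom}
\E_{j_N}\big[(X^N_{t_N})^k\big]\longrightarrow\sum_{i=0}^k\frac{t^i}{i!}\,\psi_k\psi_{k-1}\cdots\psi_{k-i+1}\,x^{k-i}.
\end{equation}
Under $\P_n$ and with $N=a_n$, the process $X^N_s-1-s$ is a martingale. By \eqref{eq:limmom}, its second moment at time $t$ tends to $(\psi_2-2)(t+t^2/2)$. By Doob's inequality, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{eq:doob}
\limsup_{n\to\infty}\P_n\Big(\sup_{s\leq ta_n}|a(Z_s)/a_n-1|>\varepsilon\Big)\leq C_\varepsilon t,\qquad t>0 .
\end{equation}

\emph{The ratios form a group.} Let $G$ be the set of limit points in $(0,\infty)$ of $a_j/a_n$ as $j,n\to\infty$. It is closed, contains $1$, and is stable under inversion.

Let $b\in G\cap(0,1)$, say $a_j/a_n\to b$ along a subsequence, and take $\varepsilon>0$ with $(1+\varepsilon)b<1$. The chain visits $j$ before $n$. By \eqref{eq:doob}, if $t$ is small, then with probability at least $1/2$ it stays in $\{|a/a_j-1|\leq\varepsilon\}$ for a further time $ta_j$. So $\rho$ charges $[(1-\varepsilon)b,(1+\varepsilon)b]$, and $b$ is in the support of $\rho$. Since $\rho_n\to\rho$, there are then states $j(n)<n$ such that
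\begin{equation}\label{eq:full}
a_{j(n)}/a_n\to b\quad\text{along the whole sequence.}
\end{equation}
It follows that $bG\subset G$. Together with stability under inversion, this shows that $G$ is a closed multiplicative group.

Now $\rho\neq\delta_0$. Also $\rho(\{1\})=0$, because $\rho(\{1\})^k\leq c_k\leq1/k!$. So the support of $\rho$ meets $(0,1)$, and $G\neq\{1\}$. Thus either $G=r^{\mathbb Z}$ with $r>1$, or $G=(0,\infty)$, in which case we put $r=1$. In both cases \eqref{eq:full} gives $\limsup a_{n+1}/a_n\leq r$.

\emph{The exponent.} Let $Y_t$ be a subsequential limit in law of $a(Z_{ta_n})/a_n$ under $\P_n$. It takes values in $G\cup\{0\}$. By \eqref{eq:limmom}, $\E[Y_t]=1+t$ and $\E[Y_t^k]=1+\psi_kt+O(t^2)$ as $t\to0$.

Let $y>r$, choose $\varepsilon>0$ with $r(1+\varepsilon)^2<y$, and let $n'$ be the first state with $a_{n'}>(1+\varepsilon)a_n$. For large $n$ we have $(1+\varepsilon)a_{n'}<ya_n$. For $a(Z)$ to exceed $ya_n$, the chain must first reach $n'$, and $a(Z)$ must then exceed $(1+\varepsilon)a_{n'}$. Two applications of \eqref{eq:doob} give
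\begin{equation}\label{eq:two}
\P(Y_t>y)\leq(C_\varepsilon t)^2 .
\end{equation}

The measures $\gamma_t(dy)=t^{-1}(y-1)^2\P(Y_t\in dy)$ have bounded moments of every order as $t\to0$. Along a sequence they converge weakly, with all moments, to a finite measure $\gamma$. By \eqref{eq:two}, $\gamma$ is carried by $(G\cup\{0\})\cap[0,r]$. Define
\[
\psi(u)=u+\int\frac{y^u-1-u(y-1)}{(y-1)^2}\,\gamma(dy),\qquad u>0,
\]
the integrand being $u(u-1)/2$ at $y=1$. For an integer $u=k\geq1$ the integrand is a polynomial, so $\psi(k)=\lim t^{-1}\E[Y_t^k-1]=\psi_k$. Hence $\sum_kc_kq^k=\I_\psi(q)$.

Suppose that $r>1$. Then the measures $\gamma_t$ all vanish on a fixed neighbourhood of $1$, and $\int(y-1)^{-1}\gamma(dy)=\lim t^{-1}\E[Y_t-1]=1$. This is case (3), with $\lambda_y=\gamma(\{y\})/(y-1)^2$ for $y\neq1$.

Suppose that $r=1$. Then $\psi$ is in L\'evy--Khintchine form. Its Gaussian variance is $\gamma(\{1\})$, its killing rate is $\gamma(\{0\})$, and its L\'evy measure is the image of $(y-1)^{-2}\gamma(dy)$, $0<y<1$, under the logarithm. By \eqref{eq:rho}, the measures $\rho$ and $W_\psi(-\log x)dx$ on $[0,1]$ have the same moments, so they coincide. Comparing \eqref{eq:limmom} with \eqref{eq:mom} verifies the hypothesis of Proposition \ref{prop:func} for $x<\infty$. For $x=\infty$, made absorbing, it follows from \eqref{eq:doob}. The continuity of $P^\psi_t(x,\cdot)$ in $x\in[0,\infty]$ follows from \eqref{eq:mom}. This is case (2).

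\emph{All cases occur.} For the chain with birth rate $1$ and death rate $2$, the mean time spent at $j$ before $T_n$ is $2^{n-j}-1$. So $\rho_n\to\delta_0$, which is case (1).

For $\psi$ as in (2) we use the chain of \cite{MPS}, checking that the construction works whenever $\psi(1)>0$. Put $\psi_0=0$, $\psi_k=\psi(k)$ for $k\geq1$, and
\[
Q(n,j)=\frac1{n+1}\binom{n+1}{j}\sum_{i=0}^{n+1-j}(-1)^i\binom{n+1-j}{i}\psi_{j+i},\qquad0\leq j\leq n+1 .
\]
Then $Q(n,n+1)>0$. For $j\leq n-1$ the sum is non-negative, because $\psi''$ is completely monotone and $\psi_0\geq\psi(0+)$. Let $p_k(n)=n(n-1)\cdots(n-k+1)$. We claim that $Qp_0(n)=\psi_0/(n+1)$ and $Qp_k=\psi_kp_{k-1}$ for $k\geq1$. These identities are linear in the sequence $(\psi_k)$, so it suffices to check them for $\psi_k=y^k$, $0<y<1$. In that case they are the formulas for the factorial moments of the binomial law. So $Q$ is conservative and $h_k=p_k/(\psi_1\cdots\psi_k)$. Hence $a_n=n$ and $c_k=1/(\psi_1\cdots\psi_k)$, as required.

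For $\psi$ as in (3), let the chain jump from $n$ to $(n+\log_ry)^+$ at rate $\lambda_yr^{-n}$. Put $g_u(n)=r^{un}$ and $U_n(g)=\E_0[\int_0^{T_n}g(Z_t)dt]$. For $u>0$,
\[
0\leq Qg_u-\psi(u)g_{u-1}\leq g_{-1}\sum_y\lambda_y,\qquad U_n(Qg_u)=r^{un}-1 .
\]
Choosing $u\in(0,1)$ with $\psi(u)>0$ gives $U_n(g_{-1})\leq U_n(g_{u-1})=o(r^n)$. Choosing $u=k+1$ then gives $U_n(g_k)\sim r^{(k+1)n}/\psi(k+1)$ for $k\geq0$. So $a_n\sim r^n$ and $\int x^k\rho_n(dx)\to1/\psi(k+1)$. By \eqref{eq:rec}, the limit has Laplace transform $1/\I_\psi$.
\end{proof}

\begin{exa}[Birth and death chains]\rm
For a birth and death chain in case (2), the limiting process has continuous paths, because $a_{n+1}/a_n\to1$. So either $\psi(u)=u$, or $\psi(u)=u(u-1+\nu)/\nu$ for some $\nu>0$. Accordingly $\I_\psi(q)=e^q$ or
\[
\I_\psi(q)=\sum_{k=0}^\infty\frac{\Gamma(\nu)\,(\nu q)^k}{k!\,\Gamma(\nu+k)} .
\]
This accounts for the Bessel functions of \cite{TY}. Once downward jumps of any size are allowed, every $\I_\psi$ appears after normalization. This includes the Mittag-Leffler and Wright functions which \cite{CKP} relates through the transformation $\mathcal T_{\delta,\beta}$.
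\end{exa}

\begin{thebibliography}{99}

\bibitem{BD} M. Barczy and L. D\"oring. On entire moments of self-similar Markov processes. \emph{Stoch. Anal. Appl.} 31 (2013), 191--198.

\bibitem{BL} A. Behme and A. Lindner. On exponential functionals of L\'evy processes. \emph{J. Theoret. Probab.} 28 (2015), 681--720.

\bibitem{BLM} A. Behme, A. Lindner and M. Maejima. On the range of exponential functionals of L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

\bibitem{BK} J. Bertoin and I. Kortchemski. Self-similar scaling limits of Markov chains on the positive integers. \emph{Ann. Appl. Probab.} 26 (2016), 2556--2595.

\bibitem{BY02} J. Bertoin and M. Yor. On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes. \emph{Ann. Fac. Sci. Toulouse Math.} 11 (2002), 33--45.

\bibitem{BY05} J. Bertoin and M. Yor. Exponential functionals of L\'evy processes. \emph{Probab. Surv.} 2 (2005), 191--212.

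\bibitem{CPY} P. Carmona, F. Petit and M. Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

\bibitem{CKP} M. Chazal, A. Kyprianou and P. Patie. A transformation for L\'evy processes with one-sided jumps and applications. arXiv preprint, October 2010.

\bibitem{DK} D. A. Darling and M. Kac. On occupation times for Markoff processes. \emph{Trans. Amer. Math. Soc.} 84 (1957), 444--458.

\bibitem{DG} R. A. Doney and P. E. Greenwood. On the joint distribution of ladder variables of random walk. \emph{Probab. Theory Related Fields} 94 (1993), 457--472.

\bibitem{GPY} A. Gnedin, J. Pitman and M. Yor. Asymptotic laws for compositions derived from transformed subordinators. \emph{Ann. Probab.} 34 (2006), 468--492.

\bibitem{HM} B. Haas and G. Miermont. Self-similar scaling limits of non-increasing Markov chains. \emph{Bernoulli} 17 (2011), 1217--1247.

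\bibitem{HR} B. Haas and V. Rivero. Quasi-stationary distributions and Yaglom limits of self-similar Markov processes. \emph{Stochastic Process. Appl.} 122 (2012), 4054--4095.

\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.

\bibitem{Lam62} J. Lamperti. Semi-stable stochastic processes. \emph{Trans. Amer. Math. Soc.} 104 (1962), 62--78.

\bibitem{Lam72} J. Lamperti. Semi-stable Markov processes. I. \emph{Z. Wahrsch. Verw. Gebiete} 22 (1972), 205--225.

\bibitem{MPS} L. Miclo, P. Patie and R. Sarkar. Discrete self-similar and ergodic Markov chains. \emph{Ann. Probab.} 50 (2022); arXiv:2203.02534.

\bibitem{MS} M. Minchev and M. Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114.

\bibitem{OC} C. A. O'Cinneide. Characterization of phase-type distributions. \emph{Comm. Statist. Stochastic Models} 6 (1990), 1--57.

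\bibitem{Pat09} P. Patie. Infinite divisibility of solutions to some self-similar integro-differential equations and exponential functionals of L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 667--684.

\bibitem{PS18} P. Patie and M. Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. \emph{Electron. J. Probab.} 23 (2018), no. 75.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{TY} M. Tomisaki and M. Yamazato. Limit theorems for hitting times of 1-dimensional generalized diffusions. \emph{Nagoya Math. J.} 152 (1998), 1--37.

\bibitem{Vec} G. V\'echambre. General self-similarity properties for Markov processes and exponential functionals of L\'evy processes. arXiv:1807.01878.

\end{thebibliography}

\end{document}
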